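\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{cor0}[thm0]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Plane curves with many maximal flexes}
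\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth complex plane curve of degree $d$ has at most $3d$ maximal flexes, with equality exactly when all its flexes are maximal. The two quartics with this property have been known since 1977. We prove that in every degree $d\geq5$ the Fermat curve is the only one. We also prove that, for $d$ large, every other smooth curve has at most $2d$ maximal flexes, and that this bound is attained. Both proofs use the roots of unity that describe how the maximal tangents split in a cyclic cover of the plane.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about smooth curves in the complex projective plane $\PP^2$ with many \emph{maximal flexes} (or total inflection points), i.e., points whose tangent line meets the curve nowhere else. In degree $d\geq3$, such a point absorbs $d-2$ of the $3d(d-2)$ intersections of the curve with its Hessian. Hence there are at most $3d$ maximal flexes, with equality if and only if every flex is maximal. The Fermat curve $x^d+y^d+z^d=0$ has this property, and the problem is to find all the curves that share it.

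Every smooth cubic does. Kuribayashi and Komiya \cite{KK} proved that there are exactly two such quartics, the Fermat quartic and
\[
x^4+y^4+z^4+3(x^2y^2+y^2z^2+z^2x^2)=0,
\]
and Vermeulen \cite{Ver} classified quartics by their number of maximal flexes. In higher degree, Cools and Coppens \cite{CC1,CC2} studied the loci of curves with a prescribed number of maximal flexes, in particular with three or four; they extended this study to hypersurfaces in \cite{CC3}. The bound $3d$ and the Fermat example appear in the work of Boissi\`ere and Sarti \cite[\S4]{BS} on surfaces with many lines. To our knowledge, the case of equality was not settled in any degree $d\geq5$.

The difference of two maximal flexes is a $d$-torsion divisor class, and each triple of maximal flexes determines a $d$-th root of unity. These roots of unity record how the tangent lines split in the $d$-fold cyclic cover branched along the curve. They have been used to distinguish the embedded topology of a curve with three tangents, first for cubics \cite{Artal} and then in any degree \cite{Shirane,ACM}. Three tangents can realize any value. For many tangents, the requirement that all the values be roots of unity is very restrictive, and this is what we exploit.

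In \S\ref{sec:roots} we fix the setting and derive an inequality from the Hodge index theorem. In \S\ref{sec:herm} we show that $3d$ maximal tangents either lie on a cubic of the dual plane or, with at most two exceptions, are tangent at their flexes to the sphere defined by a Hermitian form. The second possibility is studied in \S\ref{sec:unitary} and the first one in \S\ref{sec:cubic}. Together they give our main result.

\begin{thm0}\label{thm1}
A smooth plane curve of degree $d\geq5$ with $3d$ maximal flexes is projectively equivalent to the Fermat curve.
\end{thm0}

Equivalently, every other smooth curve of degree $d\geq 5$ has more than $3d$ distinct flexes. Theorem~\ref{thm1} follows from Propositions~\ref{prop:dichotomy}, \ref{prop:galois}, \ref{prop:sextic} and~\ref{prop:cubic}. In large degree we also find the next largest number of maximal flexes.

\begin{thm0}\label{thm2}
There is an integer $d_0$ such that the following hold for $d\geq d_0$.
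\begin{enumerate}[label=\rm(\arabic*)]
\item\label{thm2-1} A smooth plane curve of degree $d$ with more than $2d$ maximal flexes is projectively equivalent to the Fermat curve.
\item\label{thm2-2} There are smooth plane curves of degree $d$ with exactly $2d$ maximal flexes.
\end{enumerate}
\end{thm0}

This is proved in \S\ref{sec:large}, independently of Theorem~\ref{thm1}, using a uniform bound for torsion points on subvarieties of tori. The proof does not give an explicit value of $d_0$.

If the smooth curve $F=0$ of degree $d$ has $k$ maximal flexes, then the surface $t^d=F(x,y,z)$ contains exactly $kd$ lines \cite[\S4]{BS}. Thus the two theorems have the following consequence.

\begin{cor0}
For $d\geq5$, the Fermat surface is the only smooth surface $t^d=F(x,y,z)$ in $\PP^3$ with $3d^2$ lines, up to projective equivalence. For $d\geq d_0$, the maximal number of lines on the other smooth surfaces of this form is $2d^2$.
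\end{cor0}

\section{Maximal flexes and roots of unity}\label{sec:roots}

Let $C=\{F=0\}$ be a smooth curve of degree $d\geq4$, with maximal flexes $P_1,\dots,P_k$ and corresponding tangents $L_1,\dots,L_k$. We represent points and lines by vectors in $\CC^3$, so that incidence is the vanishing of the bilinear product $L\cdot P$. We write $a\parallel b$ if $a$ and $b$ are nonzero and proportional. Note that $L_j\cdot P_i\neq0$ for $i\neq j$.

The first lemma is a form of Carnot's theorem, or of Weil reciprocity.

\begin{lem}\label{lem:roots}
The vectors $P_i$ can be scaled so that
\[
h_{ij}:=-\frac{L_j\cdot P_i}{L_i\cdot P_j}
\]
is a $d$-th root of unity for all $i\neq j$.
\end{lem}

\begin{proof}
If $L_i\cdot x=0$, then $P_i\times x=m_i(x)L_i$, where $m_i$ is a nonzero linear form on $L_i$ vanishing at $P_i$. Scale $P_i$ so that $F=m_i^d$ on $L_i$. For $x=L_i\times L_j$ we have $m_i(x)=L_j\cdot P_i$ and $m_j(x)=-L_i\cdot P_j$. Both are $d$-th roots of $F(x)$.
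\end{proof}

We fix such a scaling and put $h_{ii}:=1$. The products $h_{ij}h_{jl}h_{li}$ do not depend on the scaling of the points or of the lines. For $m\in\ZZ$, the matrix $H_m:=(h_{ij}^m)$ is Hermitian.

\begin{lem}\label{lem:hodge}
If $m\not\equiv0\pmod d$, then every eigenvalue of $H_m$ is at most $d$.
\end{lem}

\begin{proof}
On the smooth surface $t^d=F$, the line $L_i$ splits into the $d$ lines $\ell_{i,\zeta}$ given by $t=\zeta m_i$, where $\zeta^d=1$. They have self-intersection $2-d$ and pass through a common point. For $i\neq j$, the lines $\ell_{i,\zeta}$ and $\ell_{j,\zeta'}$ meet if and only if $\zeta'=h_{ij}\zeta$. The complex divisors $D_i:=\sum_\zeta\zeta^m\ell_{i,\zeta}$ have degree zero, and
\[
\bar D_i\cdot D_i=d(1-d),\qquad \bar D_i\cdot D_j=d\,h_{ij}^m\quad(i\neq j),
\]
where the bar conjugates the coefficients. By the Hodge index theorem, $H_m-dI$ is negative semidefinite.
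\end{proof}

\begin{lem}\label{lem:count}
\begin{enumerate}[label=\rm(\roman*)]
\item\label{count-i} If at least two of the $L_i$ pass through a point $O$, then $O\notin C$ and there is a linear form $M$ such that $F=M^d$ on every $L_i$ through $O$. In particular, the corresponding flexes are collinear.
\item\label{count-ii} For $e\leq3$, a curve of degree $e$ contains at most $ed$ of the $P_i$, and a curve of degree $e$ in the dual plane contains at most $ed$ of the $L_i$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{count-i} Since $L_i\cap C=\{P_i\}$, we have $O\notin C$. Scale $O$ so that $F(O)=1$ and put $M:=\frac1d\nabla F(O)$. On a line $L_i$ through $O$ we have $F=\mu^d$, with $\mu$ linear and $\mu(O)=1$. Differentiating at $O$ gives $\mu=M|_{L_i}$.

\ref{count-ii} The first claim is B\'ezout's theorem. Let $G\neq 0$ be a form of degree $e$ on the dual plane. The dual curve of $C$ is irreducible of degree $d(d-1)>3$, so $G(\nabla F)$ cuts a divisor of degree $ed(d-1)$ on $C$. If $G(L_i)=0$, this divisor contains $(d-1)P_i$.
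\end{proof}

\section{Maximal tangents and Hermitian forms}\label{sec:herm}

\begin{defin}
A set $J$ of indices is \emph{unitary} if there is an invertible Hermitian matrix $B$ such that $L_j\parallel B\bar P_j$ for all $j\in J$.
\end{defin}

This condition does not change if points and lines are interchanged. The section is devoted to the following result.

\begin{prop}\label{prop:dichotomy}
Let $d\geq5$ and $k=3d$. If the $L_i$ do not all lie on a cubic of the dual plane, then there is a unitary set with at least $3d-2$ elements.
\end{prop}

Here cubics may be reducible or non-reduced. We assume the hypotheses of the proposition until the end of the section. We work in the dual plane and write $x_i:=L_i$ and $\xi_i:=P_i$. From Lemma~\ref{lem:roots} we only retain the symmetry
\begin{equation}\label{eq:sym}
|\xi_j\cdot x_i|=|\xi_i\cdot x_j|.
\end{equation}

We will use that at most $2d$ of the $x_i$ are singular points of a given quartic. Indeed, its singular locus has at most six points, or consists of a line and at most one further point, or is contained in a conic.

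\begin{lem}\label{lem:real}
Let $w\neq0$ be a $3\times3$ matrix. Then $wx_i\in\CC\bar x_i$ for at most $2d$ indices.
\end{lem}

\begin{proof}
Suppose that the set $I$ of these indices has more than $2d$ elements, so that the $x_i$, $i\in I$, lie on no conic. Since $x_i$ is in the kernel of $w$ or $\bar x_i$ is in its image, $w$ is invertible. Choose coordinates in which four of these points form the standard projective frame. Then $w$ is scalar. Multiplying by numbers of modulus one, we may assume that $x_i\in\RR^3$ for $i\in I$.

The quadratic forms $q_i(y):=(\xi_i\cdot y)(\bar\xi_i\cdot y)$ satisfy $q_i(x_j)=q_j(x_i)$ for $i,j\in I$, and the squares $x_i^2$ span $\Sym^2\RR^3$. Hence there is a symmetric biquadratic form $\Psi\neq0$ with $\Psi(x_i,y)=q_i(y)$ for $i\in I$. The quartic form $\Psi(x,x)$ is singular at all these $x_i$, so it is zero. Since $\Sym^2\Sym^2=\Sym^4\oplus\Sym^2\Lambda^2$, it follows that $\Psi(x,y)=Q(x\times y)$ for a quadratic form $Q\neq0$. Taking $y$ with $x_i\times y=\xi_i$, we get $Q(\xi_i)=0$ for all $i\in I$. This contradicts Lemma~\ref{lem:count}\ref{count-ii}.
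\end{proof}

We identify a matrix $t$ with the bilinear form $t(x,u)=x^Ttu$ and with a linear form on $\CC^3\otimes\CC^3$. Put
\[
p_i:=x_i\otimes\bar x_i,\qquad l_i(x,u):=(\xi_i\cdot x)(\bar\xi_i\cdot u).
\]
Let $E$ be the span of the $p_i$ and let $\fB$ be its annihilator, i.e., the space of matrices $t$ with $t(x_i,\bar x_i)=0$ for all $i$. The space $\fB$ is spanned by Hermitian matrices. It contains no matrix of rank one, because the $x_i$ do not lie on two lines.

By \eqref{eq:sym} we have $l_i(p_j)=l_j(p_i)\in\RR$. So $\Phi(p_i,p_j):=l_i(p_j)$ defines a symmetric bilinear form on $E$. We extend it to a symmetric bilinear form $\Phi$ on $\CC^3\otimes\CC^3$ which is real on Hermitian tensors. Then
\[
t_i:=l_i-\Phi(p_i,\cdot)\in\fB .
\]

\begin{lem}\label{lem:inj}
We have $\dim\fB\leq2$, and for general $x$ the map $A(x):\fB\to\CC^3$, $t\mapsto t(x,\cdot)$, is injective.
\end{lem}

\begin{proof}
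Let $\rho$ be the generic rank of $A(x)$. The image of $A(x_i)$ annihilates $\bar x_i$. If $\rho=3$, a $3\times3$ minor gives a cubic through all the $x_i$; hence $\rho\leq2$. Suppose that $\dim\fB>\rho$, so that $\rho>0$. Restrict $A$ to a subspace of dimension $\rho+1$ on which the generic rank is still $\rho$.

If $\rho=1$, there are independent $t,t'\in\fB$ such that $t(x,\cdot)$ and $t'(x,\cdot)$ are always dependent. As $t$ has rank at least two, the entries of $t(x,\cdot)$ are coprime, and so $t'$ is a constant multiple of $t$. This is absurd.

If $\rho=2$, the adjugate of $A(x)$ is a matrix of quadrics of generic rank one. Write it as $\tau(x)\otimes w(x)$, where $\tau(x)$ has coprime entries and spans the generic kernel. The vector $\tau$ is not constant, so $\deg w\leq1$. Whenever $\tau(x_i)\neq0$ we have $w(x_i)\in\CC\bar x_i$. If $w$ is constant, all the $x_i$ but at most one lie on a conic, which is impossible. If $w$ is linear, then $\tau$ is linear and vanishes at one point at most, contradicting Lemma~\ref{lem:real}.
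\end{proof}

For $x\in\CC^3$, consider the symmetric form on $\CC^3\oplus\fB$ given by
\[
S_x\big((u,t),(v,s)\big):=\Phi(x\otimes u,x\otimes v)+t(x,v)+s(x,u).
\]
Its kernel consists of the pairs $(u,t)$ such that
\begin{equation}\label{eq:kernel}
x\otimes u\in E,\qquad \Phi(x\otimes u,x\otimes v)+t(x,v)=0\quad\text{for all }v.
\end{equation}
The vector $e_i:=(\bar x_i,t_i)$ is in the kernel of $S_{x_i}$, because $l_i(x_i,\cdot)=0$. Moreover, the function $x\mapsto S_x(e_i,e_i)$ vanishes to order at least two at $x_i$, since its differential there is $2\,l_i(\cdot,\bar x_i)=0$.

We view $S$ as a symmetric form on the bundle $\mcE:=\mcO(-1)^3\oplus(\fB\otimes\mcO)$ over the dual plane. Its kernel $\mcK$ is a saturated subsheaf of $\mcE$, hence locally free. Let $r$ be its rank and write $\det\mcK=\mcO(-c)$. By Lemma~\ref{lem:inj}, the projection $\mcK\to\mcO(-1)^3$ is injective. Its $r$-th exterior power is a nonzero vector $\nu$ of forms of degree $c-r$.

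The sheaf $\mcK$ is a subbundle outside a finite set $\Sigma$, the common zero locus of its Pl\"ucker coordinates. These are forms of degree at most $c$ and include the entries of $\nu$; in particular $|\Sigma|\leq c^2$. Outside $\Sigma$, the form $S$ descends to a generically nondegenerate form on $\mcE/\mcK$. Its determinant extends to a nonzero homogeneous polynomial $\Delta$ of degree $6-2c$. Therefore $r\leq c\leq3$.

We call an index $i$ \emph{regular} if $x_i\notin\Sigma$ and $e_i$ lies in the fibre of $\mcK$ at $x_i$.

\begin{lem}\label{lem:regular}
If $i$ is not regular, then $x_i$ is in $\Sigma$ or is a singular point of $\Delta=0$. Consequently:
\begin{enumerate}[label=\rm(\roman*)]
\item\label{reg-i} For $c=1,2,3$, there are at most $2d+1$, $d+4$, $9$ non-regular indices, respectively.
\item\label{reg-ii} For $c\geq2$, neither the $x_i$ nor the $\xi_i$ with $i$ regular are collinear.
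\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $i$ is not regular and $x_i\notin\Sigma$. Take a local frame of $\mcE/\mcK$ starting with $e_i$. In the matrix of $S$, the first row and column vanish at $x_i$, and the corner entry vanishes to order at least two. So the determinant vanishes to order at least two. Now \ref{reg-i} follows from Lemma~\ref{lem:count}\ref{count-ii}. For $c\geq2$ and $d\geq5$ it leaves more than $d$ regular indices, which gives \ref{reg-ii}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
We distinguish three cases.

\smallskip
\emph{Case $r=0$.} All the $x_i$ are singular points of the sextic $\Delta$. Write $\Delta=G^2R$, with $R$ reduced and $e:=\deg G$. By hypothesis $e\leq2$. A reduced curve of degree $n$ has at most $\binom n2$ singular points, with equality only for $n$ lines in general position. Hence
\[
3d\leq ed+\binom{6-2e}{2}.
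\]
This forces $e=0$ and $d=5$, and the $x_i$ are the nodes of six lines. In the original plane there are then six points $O_1,\dots,O_6$, each on five maximal tangents. By Lemma~\ref{lem:count}\ref{count-i} there are linear forms $M_a$ such that $F-M_a^5$ is a product of lines through $O_a$. So the polar $O_a\cdot\nabla F$ is a nonzero multiple of $M_a^4$. The lines $M_a$ are distinct, since they cut different divisors on $C$. Therefore any four of the $M_a^4$ are linearly independent. But the polars span a space of dimension three, so this case does not occur.

\smallskip
\emph{Case $r\geq2$.} If $r=2$, we write $\nu(x,u):=\nu(x)\cdot u$. For general $x$, the projection of $\ker S_x$ to $\CC^3$ is $\{u\mid\nu(x,u)=0\}$. Moreover, $\nu(x_i,\bar x_i)=0$ if $i$ is regular or $x_i\in\Sigma$. By Lemma~\ref{lem:regular}\ref{reg-ii}, $\nu$ is not constant. Thus $c=3$, the form $\Delta$ is constant, and $\nu\in\fB$. Since $\nu$ has rank at least two, it is an irreducible polynomial in $(x,u)$.

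Put $\varphi(x,u):=\Phi(x\otimes u,x\otimes u)$. By \eqref{eq:kernel}, $\varphi$ and all elements of $\fB$ vanish at $(x,u)$ whenever $(u,t)\in\ker S_x$. If $r=3$, this gives $\fB=0$ and $\varphi=0$. If $r=2$, it gives $\fB=\CC\nu$ and $\varphi=\nu\mu$, where we can take $\nu$ and $\mu$ Hermitian. We then subtract $\frac12(\nu\otimes\mu+\mu\otimes\nu)$ from $\Phi$, which does not change $\Phi$ on $E$. So in both cases we may assume that $\varphi=0$.

The decomposition $\Sym^2(V\otimes W)=(\Sym^2V\otimes\Sym^2W)\oplus(\Lambda^2V\otimes\Lambda^2W)$ now shows that $\Phi(x\otimes u,y\otimes v)=N(x\times y,u\times v)$ for a matrix $N\neq0$. It is Hermitian because $\Phi$ is real on Hermitian tensors. Hence
\[
(\xi_i\cdot y)(\bar\xi_i\cdot v)=N(x_i\times y,\bar x_i\times v)+t_i(y,v),\qquad t_i\in\fB.
\]
Setting $y=x_i$ gives $t_i(x_i,\cdot)=0$, so $t_i=0$ with at most one exception. For the other indices, choose $y$ with $x_i\times y=\xi_i$; we obtain $N(\xi_i,\cdot)\in\CC\bar x_i$. If $N$ were singular, this would hold for at most $d+1$ indices, by Lemma~\ref{lem:count}\ref{count-ii}. So $N$ is invertible and $x_i\parallel N\bar\xi_i$ for at least $3d-1$ indices.

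\smallskip
\emph{Case $r=1$.} The sheaf $\mcK$ is generated by a pair $(u(x),t(x))$ of degrees $c-1$ and $c$. Consider the matrix of forms of degree $c$
\[
Y_x:=\Phi(x\otimes u(x),\cdot)+t(x).
\]
For regular $i$ we have $\bar x_i\parallel u(x_i)$ and $l_i\parallel Y_{x_i}$. From \eqref{eq:kernel} we get $Y_x(x,\cdot)=0$ and
\begin{align}
Y_x(y,u(y))&=Y_y(x,u(x)),\label{eq:Ysym}\\
Y_x(x_i,\bar x_i)&=(\xi_i\cdot x)(\bar\xi_i\cdot u(x))\quad\text{for all }i.\label{eq:Yi}
\end{align}
The function in \eqref{eq:Ysym} is symmetric and vanishes on the diagonal, so its derivative with respect to $y$ vanishes there too. This gives $Y_x(\cdot,u(x))=0$.

If $c=1$, then $u$ is constant and at most one index is regular, contradicting Lemma~\ref{lem:regular}\ref{reg-i}. So $c\geq2$, and the three entries of $u$ are linearly independent by Lemma~\ref{lem:regular}\ref{reg-ii}. They are also coprime. Otherwise $c=3$ and $u=fw$, with $f$ a linear form and $w$ an invertible linear map. Then at most $2d$ indices are regular, by Lemma~\ref{lem:real}. The set $\Sigma$ lies on the line $f=0$ and so has at most three points, which gives $3d\leq2d+3$, a contradiction. It follows that the matrix of cofactors of $Y_x$ is
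\[
\cof Y_x=\delta(x)\,x\otimes u(x)
\]
for a form $\delta$ of degree $c$. We have $\delta(x_i)=0$ for regular $i$.

We claim that $\delta=0$. If $c=2$, then $\Sigma$ is empty and the non-regular $x_i$ are collinear; so $\delta\neq0$ would give a cubic through all the $x_i$. If $c=3$, it suffices to show that the cubic form $\delta$ vanishes on $\Sigma$. Let $o\in\Sigma$ and suppose that $\delta(o)\neq0$. Since $Y_o=0$, the cofactors vanish to order at least two at $o$, and hence so does $u$. The derivative of $Y$ at $o$ in a direction $v$ is then an element $t'(v)\in\fB$, and
\[
\cof t'(v)=\delta(o)\,o\otimes u(v).
\]
The direction of $u(v)$ is not constant. So the $t'(v)$ span a space of dimension at least two, which is $\fB$ by Lemma~\ref{lem:inj}. Thus $t(o,\cdot)=0$ for all $t\in\fB$. As $\fB$ is spanned by Hermitian matrices, also $t(\cdot,\bar o)=0$. Hence $u(v)\in\CC\bar o$ for all $v$, a contradiction. The claim is proved.

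We can therefore write $Y_x=\alpha(x)\otimes\beta(x)$, with polynomial vectors satisfying $x\cdot\alpha(x)=0$. For regular $i$ we have $\xi_i\parallel\alpha(x_i)$ and $\bar\xi_i\parallel\beta(x_i)$. By Lemma~\ref{lem:regular}\ref{reg-ii}, the values of $\alpha$ span $\CC^3$, and so do those of $\beta$. A linear $\alpha$ would be skew-symmetric, hence singular. So $c=3$, $\deg\alpha=2$ and $\beta(x)=B(x,\cdot)$ for an invertible matrix $B$. Equation \eqref{eq:Ysym} becomes
\[
(\alpha(x)\cdot y)\,B(x,u(y))=(\alpha(y)\cdot x)\,B(y,u(x)).
\]
The polynomial $B(x,u(y))$ is irreducible, being linear in $x$ with coprime coefficients. It has degree two in $y$, so it divides $\alpha(y)\cdot x$. Thus $\alpha$ is a constant multiple of $Bu$. For regular $i$ we get both $\xi_i\parallel B\bar x_i$ and $\xi_i\parallel\bar B^T\bar x_i$.

Three independent conics without a common component have at most three common points, and these cannot be three collinear points. Applied to the entries of $u$, this shows that at most three indices are not regular. So the eigenvectors of $B^{-1}\bar B^T$ are not contained in the union of a line and a point, and this matrix is scalar. After rescaling, $B$ is Hermitian, and the regular indices form a unitary set.

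It remains to treat the situation where exactly three indices, say $1,2,3$, are not regular. Take $x_1,x_2,x_3$ as a basis, with coordinates $X_1,X_2,X_3$. Since $\alpha$ vanishes at these points and $x\cdot\alpha(x)=0$, its first entry is $aX_2X_3$ for a constant $a$. Then \eqref{eq:Yi} reads
\[
(\xi_1\cdot x)(\bar\xi_1\cdot u(x))=aX_2X_3\,B(x,\bar x_1).
\]
The left side is nonzero. The form $\xi_1\cdot x$ is not a multiple of $X_2$ or $X_3$, since it vanishes at neither $x_3$ nor $x_2$. Hence $\xi_1\parallel B\bar x_1$, and the index $1$ can be added to the unitary set.
\end{proof}

\section{Unitary sets of flexes}\label{sec:unitary}

\subsection{Galois conjugate curves}
\mbox{}

Let $d\geq5$ and $d\neq6$. Then there is an automorphism $\sigma$ of $\CC$ which raises the $d$-th roots of unity to a power $m\not\equiv\pm1\pmod d$. The conjugate curve $C^\sigma$ is smooth, its maximal flexes are the $\sigma(P_i)$, and the numbers $h_{ij}$ are replaced by $h_{ij}^m$.

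\begin{prop}\label{prop:galois}
If $J$ is unitary both for $C$ and for $C^\sigma$, then $|J|\leq3d-5$.
\end{prop}

\begin{proof}
Suppose that $n:=|J|\geq3d-4$. All indices in this proof run over $J$, and the matrices $H_s$ are restricted to $J$; Lemma~\ref{lem:hodge} still applies to them.

The $P_j$ are isotropic for the Hermitian form, which is therefore indefinite. In suitable coordinates
\[
P_j=\lambda_j(1,z_j),\qquad L_j=\mu_j(1,-\bar z_j),\qquad z_j\in\CC^2,\quad |z_j|=1.
\]
We may assume that $\sum z_j=0$, by the usual barycenter normalization (cf.\ \cite{DE}). Indeed, the function $\sum_j\log|1-\bar z_j\cdot w|-\frac n2\log(1-|w|^2)$ on the unit ball tends to $+\infty$ at the boundary, because $n\geq3$. Up to a constant, it does not depend on the coordinates. We move a minimum to the origin by an automorphism of the form.

Put $u_{ij}:=z_i\cdot\bar z_j$ and $v_i:=\lambda_i/\mu_i$. As $|h_{ij}|=1$, the $v_i$ have the same modulus. The Hermitian matrix $a_{ij}:=h_{ij}v_j/v_i$ is unitarily equivalent to $H_1$, and
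\[
a_{ii}=1,\qquad a_{ij}=-\frac{1-u_{ij}}{1-\bar u_{ij}}\quad(i\neq j).
\]
Thus $a_{ij}(\bar u_{ij}-1)=1-u_{ij}$ for all $i,j$. Summing over $j$ gives
\begin{equation}\label{eq:row}
\sum_ja_{ij}=\sum_ja_{ij}\bar u_{ij}-n.
\end{equation}
Apply Lemma~\ref{lem:hodge} to the two vectors of $\CC^J$ formed by the coordinates of the $z_j$. We get $\sum_{i,j}a_{ij}\bar u_{ij}\leq dn$, and so
\begin{equation}\label{eq:sum}
\sum_{i,j}a_{ij}\leq dn-n^2.
\end{equation}

The curve $C^\sigma$ gives in the same way a matrix $a'_{ij}=h_{ij}^mv'_j/v'_i$ satisfying \eqref{eq:sum}. The matrices $(a_{ij}a'_{ij})$ and $(a_{ij}\bar a'_{ij})$ are unitarily equivalent to $H_{1+m}$ and $H_{1-m}$. By Lemma~\ref{lem:hodge}, the sum of the entries of each is at most $dn$. Hence $\sum\re a_{ij}\re a'_{ij}\leq dn$, and
\begin{equation}\label{eq:main}
4n\leq\sum_{i,j}(1+\re a_{ij})(1+\re a'_{ij})\leq n^2+2(dn-n^2)+dn=n(3d-n).
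\end{equation}
The first inequality holds because all the terms are non-negative and the diagonal ones equal $4$. Therefore $n=3d-4$, and all our inequalities are equalities.

In particular, the two coordinate vectors are eigenvectors of $(a_{ij})$ with eigenvalue $d$. They are independent, since the $P_j$ are not collinear. Now \eqref{eq:row} gives $\sum_ja_{ij}=d-n=4-2d$ for all $i$. So $v$ is an eigenvector of $H_1$ with eigenvalue $4-2d$. This eigenvalue is simple, because the squares of the eigenvalues add up to $n^2$, while
\[
2d^2+2(4-2d)^2-n^2=(d-4)^2>0.
\]
The same holds for $v'$ and $H_m=\sigma(H_1)$. Thus $v'\parallel\sigma(v)$, and $a'_{ij}=\sigma(a_{ij})$.

Equality on the left of \eqref{eq:main} means that $a_{ij}=-1$ or $a'_{ij}=-1$ whenever $i\neq j$. Hence $a_{ij}=-1$ for all $i\neq j$. The row sums give $2-n=d-n$, which is absurd.
\end{proof}

\subsection{Sextics}
\mbox{}

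For $d=6$ there is no such automorphism. We use instead the argument of Khavinson and \'Swi\k{a}tek \cite{KS} on harmonic polynomials. We repeat it because we need to count critical points without multiplicity.

\begin{lem}\label{lem:KS}
Let $g$ be a polynomial of degree $n\geq2$ with $\gamma$ distinct critical points. Then $\overline{g(a)}=a$ has at most $n+2\gamma$ solutions.
\end{lem}

\begin{proof}
Put $f(a):=\overline{g(a)}$. A solution with $|g'|\leq1$ is an attracting or parabolic fixed point of the polynomial $f\circ f$, since the multiplier is $|g'|^2$. By Fatou's theorem it attracts a critical point of $f\circ f$, and hence the $f$-orbit of a critical point of $g$. So there are at most $\gamma$ such solutions.

The solutions with $|g'|>1$ persist when a small constant is added to $g$. For a general constant there is no solution with $|g'|=1$. The map $a\mapsto a-\overline{g(a)}$ has topological degree $-n$, so the number of solutions with $|g'|>1$ then exceeds the number of those with $|g'|<1$ by $n$. Hence it is at most $n+\gamma$.
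\end{proof}

\begin{prop}\label{prop:sextic}
If $d=6$, a unitary set has at most $15$ elements.
\end{prop}

\begin{proof}
Suppose that $J$ is unitary, $|J|\geq16$ and $1\in J$. Choose coordinates in which $P_1=(0,0,1)$ and the Hermitian form is $y\bar z+z\bar y-2|x|^2$, up to sign. Then $L_1$ is $y=0$. For the other $j\in J$ we have, up to scalars,
\[
P_j=\Big(w_j,\,1,\,|w_j|^2+\tfrac{\mathrm i}{\sqrt3}s_j\Big),\qquad
L_j=\Big(-2\bar w_j,\,|w_j|^2-\tfrac{\mathrm i}{\sqrt3}s_j,\,1\Big),
\]
with $w_j\in\CC$ and $s_j\in\RR$. The changes of coordinates preserving this description act on the $w_j$ through the full affine group of $\CC$. Since $h_{1i}h_{ij}h_{j1}$ is a sixth root of unity, the argument of $L_j\cdot P_i$, for these representatives, is a multiple of $\pi/6$. This means that
\begin{equation}\label{eq:angles}
\frac{s_i-s_j-2\sqrt3\,\im(w_i\bar w_j)}{|w_i-w_j|^2}\in\Lambda:=\{0,\pm1,\pm3\}\qquad\text{if }w_i\neq w_j.
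\end{equation}

Let $W$ be the set of values of the $w_j$, and let $m(w)$ be the number of indices with $w_j=w$, so that $\sum m(w)\geq15$. Write $F\equiv x^6+yG(x,z)\pmod{y^2}$ and put $g(a):=-\frac16G(1,2a)$. This polynomial has degree five, because $C$ is smooth at $P_1$. For $w\in W$, the line $L_1$ and the $m(w)$ corresponding tangents pass through $(1,0,2\bar w)$. By Lemma~\ref{lem:count}\ref{count-i}, their product divides $F-(x-wy)^6$. Dividing by $y$ and restricting to $y=0$, we find that
\[
(a-\bar w)^{m(w)}\quad\text{divides}\quad g(a)-w.
\]
Thus $\bar w$ is a solution of $\overline{g(a)}=a$, and $\sum(m(w)-1)\leq\deg g'=4$. In particular $|W|\geq11$.

If all $m(w)=1$, Lemma~\ref{lem:KS} gives $\sum m(w)\leq13$. If exactly one of them is $m\geq2$, then $\gamma\leq6-m$ and $\sum m(w)\leq5+2(6-m)+(m-1)\leq14$. Hence two elements of $W$, which we may take to be $0$ and $1$, have $m(w)\geq2$.

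Choose two indices over $0$ and two over $1$, and let $\ell,\ell'>0$ be the respective differences of the $s_j$. By \eqref{eq:angles}, $\Lambda$ contains numbers $b$, $b+\ell$, $b+\ell'$, $b+\ell+\ell'$. Up to order, $(\ell,\ell')$ is therefore $(1,1)$, $(2,2)$, $(3,3)$ or $(2,4)$.

Let $w\in W\setminus\{0,1\}$, and put $D:=|w|^2$ and $D':=|w-1|^2$. By \eqref{eq:angles}, the ratios $\ell/D$ and $\ell'/D'$ belong to $\{1,2,3,4,6\}$. Subtracting the relations \eqref{eq:angles} of $w$ with $0$ and with $1$ shows that $\sqrt3\im w$ is rational. So is $\re w=\frac12(1+D-D')$. Thus $w\in\QQ(\sqrt{-3})$, and the norms $D,D'$ have even $2$-adic valuation. For $\ell=1,2,3,4$ this leaves
\[
D\in\{1,\tfrac13,\tfrac14\},\quad\{1,\tfrac13\},\quad\{3,1,\tfrac34\},\quad\{4,\tfrac43,1\},
\]
respectively, and likewise for $D'$. Finally, $12D-3(1+D-D')^2=(2\sqrt3\im w)^2$ is the square of a rational number. The pairs passing this test are:
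\[
\begin{array}{c|l}
(\ell,\ell')&(D,D')\\\hline
(1,1)&(1,1),\ (\frac13,\frac13),\ (\frac14,\frac14)\\[2pt]
(2,2)&(1,1),\ (\frac13,\frac13)\\[2pt]
(3,3)&(1,1),\ (1,3),\ (3,1)\\[2pt]
(2,4)&(1,1),\ (1,4),\ (\frac13,\frac43)
\end{array}
\]
Each pair comes from at most two values of $w$. So $|W|\leq8$, a contradiction.
\end{proof}

\section{Maximal tangents on a cubic}\label{sec:cubic}

\begin{prop}\label{prop:cubic}
Let $d\geq5$ and $k=3d$. If all the $L_i$ lie on a cubic $T^*$ of the dual plane, then $C$ is projectively equivalent to the Fermat curve.
\end{prop}

Put $\mathfrak p:=\sum P_i$, as a divisor on $C$. By the proof of Lemma~\ref{lem:count}\ref{count-ii}, the form $T^*(\nabla F)$ cuts exactly $(d-1)\mathfrak p$, while $\hess F$ cuts $(d-2)\mathfrak p$. Hence $\mcO_C(\mathfrak p)\cong\mcO_C(3)$, and $\mathfrak p$ is cut by a cubic $T$, which is necessarily reduced. On $C$ we have
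\begin{equation}\label{eq:cubics}
T^*(\nabla F)=c_1T^{d-1}=c_2\,T\,\hess F,\qquad c_1,c_2\in\CC^*.
\end{equation}
Where $C$ is a graph $y=y(x)$ in the chart $z=1$, we have the classical formulas
\begin{equation}\label{eq:local}
\nabla F=F_y\cdot(-y',\,1,\,xy'-y),\qquad \hess F=(d-1)^2F_y^3\,y''.
\end{equation}

\begin{lem}\label{lem:contact}
The cubic $T^*$ is smooth at $L_i$. If $Q_i\in\PP^2$ is the point corresponding to its tangent line there, then $Q_i\neq P_i$ and $T$ cuts the divisor $P_i+2Q_i$ on $L_i$.
\end{lem}

\begin{proof}
Take $P_i=(0,0,1)$ and $L_i=\{y=0\}$, so that $y(x)$ has order $d$. Since $T^*(\nabla F)$ has order exactly $d-1$, formula \eqref{eq:local} shows that the first coordinate of $Q_i=\nabla T^*(L_i)$ is nonzero. As $Q_i\in L_i$, we may assume that $Q_i=(1,0,0)$.

Up to nonzero constants, write
\[
y=x^dY_0,\qquad y'=x^{d-1}Y_1,\qquad y''=x^{d-2}Y_2,\qquad T(x,0,1)=xq,
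\]
where $q=1+q_1x+q_2x^2$ and $Y_0=1+y_1x+y_2x^2+\cdots$. Then
\begin{align*}
Y_1&=1+\tfrac{d+1}{d}y_1x+\tfrac{d+2}{d}y_2x^2+\cdots,\\
Y_2&=1+\tfrac{d+1}{d-1}y_1x+\tfrac{(d+1)(d+2)}{d(d-1)}y_2x^2+\cdots.
\end{align*}
Since $F(x,0,1)$ is a constant multiple of $x^d$, along $C$ the product $F_yY_0$ is constant modulo $x^d$. So \eqref{eq:cubics} and \eqref{eq:local} give
\[
Y_1/Y_0^3\equiv q^{d-1},\qquad Y_1/Y_2\equiv q\pmod{x^3}.
\]
The coefficients of $x$ give $(2d-1)y_1=-d(d-1)q_1=(d+1)y_1$, so $y_1=q_1=0$. The coefficients of $x^2$ then give $2(d-1)y_2=-d(d-1)q_2=2(d+2)y_2$, so $y_2=q_2=0$. Hence $T(x,0,z)$ is a nonzero multiple of $xz^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Call an index $i$ \emph{tangential} if $Q_i$ is a smooth point of $T$. For the other indices, $L_i$ passes through a singular point of $T$, and each such point lies on at most $d$ of the $L_i$.

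Suppose that $T$ is irreducible. Then at least $2d\geq10$ indices are tangential. For each of them, the dual curve of $T$ has a branch tangent to $T^*$ at $L_i$. This dual curve has degree at most six, so by B\'ezout's theorem it is a component of $T^*$. Hence $T$ is a cuspidal cubic and $T^*$ is its dual. In suitable coordinates,
\[
T=yz^2-x^3,\qquad T^*(\xi,\eta,\zeta)=4\xi^3+27\eta\zeta^2 .
\]
For a tangential index we have $Q_i=(s,s^3,1)$ and $P_i=(-2s,-8s^3,1)$, with $s\neq0$. Near $P_i$ we have $y=3s^2x-2s^3+\epsilon(x)$, where $\epsilon$ has order $d$ at $x=-2s$. By \eqref{eq:cubics} and \eqref{eq:local},
\[
c_2=\frac{27(xy'-y)^2-4y'^3}{(d-1)^2\,y''\,(y-x^3)}
=\lim_{x\to-2s}\frac{-324s^4\,\epsilon'}{(d-1)^2\,\epsilon''\,(-9s^2)(x+2s)}
=\frac{36s^2}{(d-1)^3}.
\]
So at most two indices are tangential, a contradiction.

Suppose that $T$ is the union of a smooth conic and a line. By Lemma~\ref{lem:contact}, none of the $2d$ flexes on the conic has a tangential index. There are at most two singular points, so by Lemma~\ref{lem:count}\ref{count-i} these flexes lie on two lines. This gives $2d\leq4$, which is false.

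Hence $T$ is a union of three lines, and no index is tangential. There must be three singular points, each on $d$ maximal tangents, and we may take $T=xyz$. The $d$ tangents through $(1,0,0)$ have their flexes on $x=0$. By Lemma~\ref{lem:count}\ref{count-i}, $F$ is the sum of a multiple of $x^d$ and a form in $y,z$. The same holds at the other two vertices, so $F=ax^d+by^d+cz^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $C$ is not equivalent to the Fermat curve. Then neither is any conjugate $C^\sigma$. By Propositions~\ref{prop:cubic} and~\ref{prop:dichotomy}, each of these curves has a unitary set with at least $3d-2$ elements. For $d=6$ this contradicts Proposition~\ref{prop:sextic}. For $d\neq6$, take $\sigma$ as in Proposition~\ref{prop:galois}. The unitary sets of $C$ and $C^\sigma$ share at least $3d-4$ indices, which contradicts that proposition.
\end{proof}

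\section{Torsion points and curves of large degree}\label{sec:large}

We first give the examples for Theorem~\ref{thm2}. Let $D_d$ be the Dickson polynomial, defined by $D_d(u+v,uv)=u^d+v^d$.

\begin{prop}\label{prop:dickson}
For $d\geq4$ and general $\lambda,\mu\in\CC$, the curve
\[
D_d(x,yz)-\lambda y^d-\mu z^d=0
\]
is smooth, has at least $2d$ maximal flexes, and is not equivalent to the Fermat curve.
\end{prop}

\begin{proof}
The three forms have no common zero, so the curve is smooth by Bertini's theorem. On the line $x=ty+z/t$, its equation is $(t^d-\lambda)y^d+(t^{-d}-\mu)z^d=0$. The $2d$ lines with $t^d\in\{\lambda,\mu^{-1}\}$ are therefore maximal tangents. They are tangent to the conic $x^2=4yz$, so no three are concurrent. The maximal tangents of the Fermat curve lie in three pencils, and $2d>6$.
\end{proof}

We need the uniform version of Laurent's theorem \cite{Laurent}, see \cite{BZ,AS}: the torsion points of a hypersurface of degree at most $\delta$ in $(\CC^*)^n$ lie in a union of torsion cosets contained in the hypersurface, and the number of these cosets is bounded in terms of $n$ and $\delta$. On each such coset, two monomials of the equation have a constant ratio, by the independence of characters. So we have the following statement.

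\begin{thm}\label{thm:laurent}
For all $n,\delta$ there is an integer $N$ such that the torsion points of any hypersurface of degree at most $\delta$ in $(\CC^*)^n$ lie on at most $N$ hypersurfaces $t_1^{e_1}\cdots t_n^{e_n}=\mathrm{const}$, with $0\neq e\in\ZZ^n$ and $|e_j|\leq\delta$.
\end{thm}

Assume from now on that Theorem~\ref{thm2}\ref{thm2-1} is false. Then there are smooth curves $C_\nu$ of degrees $d_\nu\to\infty$, not equivalent to Fermat curves, with more than $2d_\nu$ maximal flexes. Fix a non-principal ultrafilter and let $K$ be the corresponding ultrapower of $\CC$, an algebraically closed field. Let $\mathcal S$ be the ultraproduct of the sets of flags $(P_i,L_i)$ of the $C_\nu$. It is an infinite set of $K$-points of the flag variety. We use \L o\'s's theorem to pass between statements about $\mathcal S$ and statements about almost all $C_\nu$.

By a \emph{component} we mean an irreducible component of positive dimension of the Zariski closure of $\mathcal S$. The set $\mathcal S$ meets each component in a dense subset, and only finitely many of its elements lie in no component. For flags $a=(P(a),L(a))$ and $b=(P(b),L(b))$ put
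\[
\theta(a,b):=\frac{L(b)\cdot P(a)}{L(a)\cdot P(b)}.
\]
On each component we choose vectors $P(a),L(a)$ depending regularly on $a$ in a dense open set.

\begin{lem}\label{lem:factor}
Let $Z,Z'$ be components, possibly equal.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{factor-i} Modulo constants, the functions $\theta(\cdot,b)/\theta(\cdot,b_0)$ on $Z$, for $b,b_0\in\mathcal S$, generate a group of rank at most $\dim Z$.
\item\label{factor-ii} There are invertible functions $f,g$ on dense open sets $U\subset Z$, $U'\subset Z'$ such that
\begin{equation}\label{eq:factor}
L(b)\cdot P(a)=f(a)\,g(b)\;L(a)\cdot P(b)\qquad(a\in U,\ b\in U').
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $n:=\dim Z+1$ and let $b_0,\dots,b_n\in\mathcal S$ be distinct. The $n$ functions $\tau_j(a):=\theta(a,b_j)\theta(b_j,b_0)\theta(b_0,a)$ on $Z$ satisfy a nonzero polynomial equation. For the flags of each $C_\nu$, the corresponding products are roots of unity by Lemma~\ref{lem:roots}. By Theorem~\ref{thm:laurent}, the points of $\mathcal S\cap Z$ other than the $b_j$ satisfy one of finitely many equations $\prod\tau_j^{e_j}=\mathrm{const}$, with $0\neq e\in\ZZ^n$. By density, one of these equations holds on $Z$. This proves \ref{factor-i}.

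It follows that there is a smooth dense open set $U\subset Z$ on which $\theta(\cdot,b)$ is invertible for all $b\in\mathcal S$. Since $\mathcal S\cap Z'$ is dense in $Z'$, no component of the divisor of $\theta$ on $U\times U'$ dominates $U'$. After shrinking $U'$, the function $\theta$ is invertible on $U\times U'$. By Rosenlicht's lemma, an invertible function on a product of irreducible varieties is a product of invertible functions on the factors.
\end{proof}

\begin{lem}\label{lem:twolines}
There are components $Z,Z'$ and distinct lines $M,M'$ such that $P(Z)\subset M$ and $P(Z')\subset M'$.
\end{lem}

\begin{proof}
Let $Z$ be a component whose points $P(a)$ are not collinear. By Lemma~\ref{lem:count}\ref{count-i}, its lines $L(a)$ are not concurrent. Take $Z'=Z$ in \eqref{eq:factor}. From $\theta(a,b)\theta(b,a)=1$ we get $fg=\pm1$. Replacing $L(a)$ by $f(a)L(a)$, we obtain $L(b)\cdot P(a)=\pm L(a)\cdot P(b)$. Hence $L(a)=BP(a)$ for an invertible matrix with $B^T=\pm B$. As the size is odd, $B$ is symmetric. So $Z$ is the set of tangent flags of a smooth conic $Q$.

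In this situation there is no other component. Indeed, let $Z'$ be any component, and suppose that $P(b)\notin Q$ for general $b\in Z'$. At least one of the two flags $a\in Z$ with $P(b)\in L(a)$ belongs to $U$. As a function on $U$, the right side of \eqref{eq:factor} has a simple zero at $a$. Then $L(b)$ contains $P(a)$ and $P(b)$, so $L(b)=L(a)$ and the left side has a double zero. This contradiction shows that $P(Z')=Q$, and so $Z'=Z$ by the first paragraph.

A conic is tangent to $C_\nu$ at no more than $d_\nu$ points, and a line contains at most $d_\nu$ points of $C_\nu$. So, if the lemma failed, almost all $C_\nu$ would have at most $d_\nu+O(1)$ maximal flexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Part \ref{thm2-2} follows from \ref{thm2-1} and Proposition~\ref{prop:dickson}. To prove \ref{thm2-1}, take $Z,Z',M,M'$ as in Lemma~\ref{lem:twolines}. We reach a contradiction in each of two cases.

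\smallskip
\emph{Case 1: the lines of $Z$ have no common point on $M'$, and those of $Z'$ have no common point on $M$.} For general $a\in Z$, there is $b\in U'$ with $P(b)=L(a)\cap M'$. By \eqref{eq:factor}, any such $b$ has $L(b)=L(a)$. The same holds with $Z$ and $Z'$ interchanged. Hence $Z\to M$ and $Z'\to M'$ are birational, and the lines of both components join the points of $M$ to their images under a projectivity $M\to M'$. These lines are not concurrent, by Lemma~\ref{lem:count}\ref{count-i}, so the projectivity does not fix $M\cap M'$. In suitable coordinates it is $(t,1,0)\mapsto(1,0,t)$, and the lines are $x=ty+z/t$.

Let $a_t\in Z$ be the flag with parameter $t$. Up to constants, $\theta(a_t,b)$ equals $1$ for general $b\in Z$, and $t$ for general $b\in Z'$. By Lemma~\ref{lem:factor}\ref{factor-i}, $\theta(a_t,b)$ is a monomial in $t$ for every $b\in\mathcal S$. If $P(b)=(x_0,y_0,z_0)$ and $L(b)=(\xi,\eta,\zeta)$, then
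\[
\theta(a_t,b)=\frac{\xi t+\eta}{x_0-y_0t-z_0/t}.
\]
If $y_0z_0\neq0$, the denominator has two roots in $K^*$, counted with multiplicity, and the numerator has at most one. So $y_0z_0=0$. Thus all the maximal flexes of almost every $C_\nu$ lie on two lines, and there are at most $2d_\nu$ of them. This is a contradiction.

\smallskip
\emph{Case 2: up to interchanging $Z$ and $Z'$, the lines of $Z$ pass through a point $O\in M'$.} The right side of \eqref{eq:factor} is then a function of $a$ times a function of $b$. So is the left side, and therefore the lines of $Z'$ pass through a point $O'\in M$. Since the flexes vary in each component, $O\notin M$ and $O'\notin M'$. Choose coordinates with
\[
M=\{x=0\},\quad M'=\{y=0\},\quad O=(1,0,0),\quad O'=(0,1,0),
\]
and put $O'':=(0,0,1)$. By Lemma~\ref{lem:count}\ref{count-i}, a maximal tangent through $O$ has its flex on $M$, and one through $O'$ has its flex on $M'$.

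Let $a_t\in Z$ be the flag with point $(0,t,1)$ and line $y=tz$. With the notation of Case~1,
\[
\theta(a_t,b)=\frac{\eta t+\zeta}{y_0-z_0t}.
\]
Up to constants, this is $1$ for general $b\in Z$, and $t^{-1}$ for general $b\in Z'$. So it is again a monomial for every $b\in\mathcal S$. We draw two conclusions.
\begin{enumerate}[label=\rm(\alph*)]
\item If $y_0z_0\neq0$, then $L(b)$ contains $(0,y_0,z_0)$. If $x_0\neq0$, it follows that $L(b)$ passes through $O$, which forces $x_0=0$. Hence all maximal flexes lie on $xyz=0$.
\item If $y_0z_0=0$, then $\eta\zeta=0$, i.e., $L(b)$ passes through $O'$ or $O''$.
\end{enumerate}

We now fix a curve $C=C_\nu$, of degree $d$, for which these facts and their analogues with $Z,Z'$ interchanged hold. It has a maximal flex outside $M\cup M'$. This flex lies on $z=0$, and by (b) its tangent passes through $O''$. Hence $O''\notin C$. The tangent at a maximal flex on $M'$ is not $M'$, so it misses $O''$ and passes through $O'$. In the same way, the tangents at the maximal flexes on $M$ pass through $O$.

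By (a), more than $d$ maximal flexes lie on $M\cup M'$. Their tangents are lines $y=tz$, on which $F=\alpha x^d$, and lines $x=sz$, on which $F=\beta y^d$, where $\alpha=F(O)$ and $\beta=F(O')$. Both kinds occur. Evaluating $F$ at the points $(s,t,1)$ shows that all the numbers $\alpha s^d$ and $\beta t^d$ are equal to one constant $-\gamma$. Then $F-\alpha x^d-\beta y^d-\gamma z^d$ vanishes on more than $d$ lines, so it is zero. Hence $C$ is equivalent to the Fermat curve, a contradiction.
\end{proof}

\begin{rem}
Theorem~\ref{thm2}\ref{thm2-1} fails for $d=4$, as the second quartic in the Introduction shows. We do not know whether one can take $d_0=5$.
\end{rem}

\end{document}
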